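\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\alg}{\textsc{Mono-Track}}
\newcommand{\probe}{\textsc{Probe}}

\title{The Optimal Rate for Learning Equilibria in\\ Adversarial Team Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
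\maketitle

\begin{abstract}
We determine the rate at which Nash equilibria can be learned in adversarial team Markov games (ATMGs), where $n$ agents with a common reward play against one opponent. \citet{KYP24} gave the first polynomial learning algorithm for these games. It uses about $\epsilon^{-16}$ trajectories, and its guarantee depends on a distribution mismatch coefficient and requires an initial distribution of full support. We give an algorithm that learns a stationary $\epsilon$-Nash equilibrium from $\tilde O\big(S^3B\sum_iA_i/((1-\gamma)^6\epsilon^3)\big)$ trajectories, for every initial distribution. Here $S$ counts the states, and $A_i$ and $B$ count the actions of team member $i$ and of the adversary. The agents observe only states and their own rewards. They exchange no messages and share no randomness.

We also prove that the exponent $3$ is optimal among algorithms with polynomial dependence on the parameters of the game. There are games with three states and polylogarithmically many players, each with at most $A$ actions, in which every learner needs $\tilde\Omega(A/\epsilon^3)$ samples. This holds even for centralized learners with a simulator. The adversary in these games has one action, so the bound also settles the rate for Markov potential games.
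\end{abstract}

\section{Introduction}

Markov games \citep{Sha53} are the basic model of multi-agent reinforcement learning. Computing their Nash equilibria is intractable in general, even with one state \citep{DGP09}. Efficient learning is understood mostly at two extremes: two-player zero-sum games \citep{DFG20}, and games with aligned interests such as Markov potential games \citep{LOPP22,SMB22}. Adversarial team Markov games (ATMGs) combine competition and cooperation. A team of agents, who randomize independently, tries to minimize the discounted reward of one adversary.

\citet{KAP23} showed how to compute an approximate equilibrium of a known ATMG. \citet{KYP24} then showed that one can be learned from bandit feedback. Multiplying the outer iterations, inner iterations and batch size in their Theorem~C.3 gives, up to logarithms,
\[
\frac{n^{1/2}\,S^{35/2}\,(\sum_iA_i+B)^{27}\,D_{\mathrm m}^{14}}{(1-\gamma)^{81}\,(\min_s\rho(s))^{10}\,\epsilon^{16}}
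\]
trajectories, where $\rho$ is the initial distribution and $D_{\mathrm m}$ is the mismatch coefficient. They ask whether variance reduction can lower this number. To our knowledge it has not been improved; Appendix~\ref{app:related} discusses subsequent work. Even without an adversary the right rate was unknown. For Markov potential games, \citet{SMB22} obtain $\epsilon^{-3}$, while the known lower bounds scale as $\epsilon^{-2}$. This leads to the following question.
\begin{equation}
\parbox{0.85\linewidth}{\centering\itshape What is the best rate in $\epsilon$ at which equilibria of ATMGs can be learned with polynomial dependence on the number of agents, and does it require any assumption on the initial distribution?}\tag{$\star$}
\end{equation}

\subsection{Our Contributions}

We answer both parts of $(\star)$. Write $H=1/(1-\gamma)$.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]
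In every ATMG, agents who see only states and their own rewards can learn a stationary $\epsilon$-Nash equilibrium, with high probability and in polynomial time, from
\[
\tilde O\Big(\frac{S^3H^6\,B\sum_iA_i}{\epsilon^3}\Big)
\]
trajectories of length $\tilde O(H)$.
\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Learning a possibly mixed $\epsilon$-Nash equilibrium requires $\tilde\Omega(A/\epsilon^3)$ samples, already when $S=3$, $H=2$, $B=1$, $n=O(\log^2(A/\epsilon))$ and $\max_iA_i=A$.
\end{theorem}

On the games of the second theorem, the two bounds agree up to logarithmic factors in both $\epsilon$ and $A$. We do not claim that the dependence on $S$, $H$, $B$ or $n$ is optimal. Our agents receive the same feedback as those of \citet{KYP24}, but they use it in a more coordinated way; see Remark~\ref{rem:independent}.

\subsection{Technical Overview}

\paragraph{The upper bound.}
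Consider first a single state. The team wants to decrease the adversary's best-response value, a maximum of multilinear functions. We replace the maximum by a soft maximum \citep{Nes05}. One team member at a time then takes a Frank--Wolfe step of size $\eta\approx\epsilon^2$, so $\epsilon^{-3}$ steps suffice. The difficulty is to spend only $O(1)$ samples per payoff estimate in each step.

Multilinearity makes this possible. When a player shifts mass $\eta$ to an action, every relevant payoff is replaced by an exact $\eta$-mixture of its old value and a payoff that can be sampled directly. We apply the same mixture to our estimates. They then follow the moving payoffs without bias and with error $\tilde O(\sqrt\eta)$. This is a recursive estimator in the spirit of \citet{FLLZ18}, \citet{CO19} and \citet{ZSMHK20}. The error is far larger than the progress made in a step, so we measure progress in the \emph{estimated} game, where the potential falls deterministically.

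To handle many states, we maintain an upper bound $v$ on the adversary's best-response value and only ever lower it. Lowering $v$ at one state cannot undo progress at another. This monotonicity, familiar from value iteration for two-player games \citep{SWYY20}, replaces gradient domination, and no mismatch coefficient arises. Finally, we grow a set of policies that reach the relevant states, as in \citet{DGZ23}. A state that can be reached with probability $w$ is solved to an accuracy proportional to $w^{-1/3}$, which makes all states equally expensive.

\paragraph{The lower bound.}
We hide a chain of about $1/\epsilon$ passwords in a common payoff. A learner who knows one password can detect the next only through a bias of order $\epsilon$, which costs $\epsilon^{-2}$ samples. The main task is to exclude every mixed equilibrium other than those at the end of the chain. Moreover, we can afford only polylogarithmically many players, and the range of the payoff may exceed the length of the chain only by a polylogarithmic factor.

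We use a clock that runs along a Gray code. The payoff pushes it forward when the current password is displayed and backward otherwise. Near every point short of the end, some single coordinate can be improved throughout a box of constant radius. Gray codes, dominating directions, alternating registers and the replication of players all appear in the noiseless lower bounds of \citet{BR20}, on which our construction builds. The new points are the nearly tight range and the fact that each link of the chain is hidden by noise.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $\Delta(\calS)$ for the distributions on $\calS$, and $e_s$ for a point mass. Inequalities between vectors are entrywise. The symbols $\tilde O$ and $\tilde\Omega$ hide only logarithmic factors.

\subsection{Basic Definitions and Facts}

\begin{fact}[Soft maximum]\label{fact:soft}
For $c\in[0,1]^B$ and $\tau>0$, let $\Psi(c)=\tau\log\big(\frac1B\sum_be^{c(b)/\tau}\big)$, and let $y$ be the distribution with $y(b)\propto e^{c(b)/\tau}$. Then $\Psi$ is nondecreasing, takes values in $[0,1]$, and satisfies
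\begin{gather*}
\max_bc(b)-\tau\log B\le\Psi(c)\le y\cdot c\le\max_bc(b),\\
\Psi(c+\eta g)\le\Psi(c)+\eta\,y\cdot g+\eta^2/(2\tau)\qquad\text{for }g\in[-1,1]^B.
\end{gather*}
\end{fact}

The bound $\Psi(c)\le y\cdot c$ follows from $\Psi(c)=y\cdot c-\tau\,\mathrm{KL}(y\,\|\,\mathrm{uniform})$. The second line is Hoeffding's lemma applied to $\Psi(c+\eta g)-\Psi(c)=\tau\log\E_{b\sim y}e^{\eta g(b)/\tau}$.

\begin{fact}[Azuma--Hoeffding and Chernoff]\label{fact:conc}
Let $X_k$ be martingale differences, each lying conditionally in an interval of length $1$, and let $a_k$ be constants. Then $\Pr(|\sum_ka_kX_k|>t)\le2\exp(-2t^2/\sum_ka_k^2)$. For a binomial variable $X$, we have $\Pr(X\ge2t)\le e^{-t/3}$ if $\E X\le t$, and $\Pr(X\le t/2)\le e^{-t/8}$ if $\E X\ge t$.
\end{fact}

\subsection{Adversarial Team Markov Games}

An ATMG has a set $\calS$ of $S$ states, $n$ team members with $A_1,\dots,A_n$ actions, and an adversary with $B$ actions. At state $s$, the joint action $(\mathbf a,b)$ gives the adversary the reward $r(s,\mathbf a,b)\in[0,1]$, and the next state is drawn from $P(\cdot\mid s,\mathbf a,b)$. Every team member receives $-r/n$. The discount factor is $\gamma\in[0,1)$ and the initial distribution $\rho$ is arbitrary. We put $H=1/(1-\gamma)$ and $\Lambda=B\sum_iA_i$.

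\paragraph{Policies and values.}
A stationary policy assigns an action distribution to each state. A profile is $\pi=(x,y)$, where $x=(x_1,\dots,x_n)$ belongs to the team and $y$ to the adversary. All players randomize independently. Let $V_s(\pi)=\E[\sum_{t\ge0}\gamma^tr_t\mid s_0=s]$ and $V_\rho(\pi)=\sum_s\rho(s)V_s(\pi)$.

\begin{definition}[$\epsilon$-NE]
The profile $(x,y)$ is an $\epsilon$-Nash equilibrium if, for all $i$, $x_i'$ and $y'$,
\[
V_\rho(x,y')-\epsilon\le V_\rho(x,y)\le V_\rho(x_i',x_{-i},y)+\epsilon .
\]
\end{definition}

Let $P^\pi$ be the transition matrix of $\pi$, and let $d^\pi=(1-\gamma)\sum_t\gamma^t\rho^\top(P^\pi)^t$ be its visitation distribution. Unrolling the inequality shows that
\begin{equation}\label{eq:unroll}
f\le g+\gamma P^\pi f\quad\Longrightarrow\quad\rho\cdot f\le H\,d^\pi\cdot g .
\end{equation}

\paragraph{Local models.}
A \emph{local model} is a pair $M=(r,p)\in[0,1]\times\Delta(\calS)$. For $v\in[0,1]^S$, put
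\[
M[v]=(1-\gamma)r+\gamma\,p\cdot v\in[0,1].
\]
We use the norm $\|M-M'\|=\max\{|r-r'|,\frac12\|p-p'\|_1\}$. It bounds both $|M[v]-M'[v]|$ and $|(p-p')\cdot v|$. Let $M_s(\xi)$ consist of the expected reward and the next-state distribution when the product distribution $\xi$ is played at $s$. It is linear in each player's distribution. The normalized value $\bar V^\pi(s)=(1-\gamma)V_s(\pi)$ satisfies $\bar V^\pi(s)=M_s(\pi(s))[\bar V^\pi]$.

\paragraph{The interaction protocol.}
In each episode every agent commits to a stationary policy, $s_0$ is drawn from $\rho$, and play continues for $T$ steps. Each agent sees the states $s_0,\dots,s_T$ and its own rewards, which determine the adversary's rewards. Nobody sees another agent's actions. There are no messages and no shared randomness. The agents know their own indices and the numbers $S,n,A_i,B,\gamma$, but not $r$, $P$ or $\rho$.

An episode \emph{visits} $s$ if $s\in\{s_0,\dots,s_{T-1}\}$. Let $h^\pi(s)$ be the probability of this event under $\pi$. It does not depend on what $\pi$ plays at $s$, and
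\begin{equation}\label{eq:hit}
d^\pi(s)\le h^\pi(s)+\gamma^T.
\end{equation}

\section{Main Results}

Section~\ref{sec:alg} describes the algorithm, \alg, and Section~\ref{sec:analysis} states its guarantee. The lower bound follows in Section~\ref{sec:lower}.

\subsection{Learning Nash Equilibria by Monotone Tracking}\label{sec:alg}

\paragraph{Parameters.}
Fix $\epsilon\in(0,H]$ and $\delta\in(0,1)$. Let $\beta=2^{-\bar\ell}$ be the largest power of $2$ that is at most $\epsilon/(36H^2S^{1/3})$. Let $T=\lceil3H\log(1/\beta)\rceil$, so that $\gamma^T\le\beta^3$. Let $\iota$ be the smallest positive integer with
\[
3N_*e^{-\iota}\le\delta,\qquad\text{where }N_*=3\Lambda S\bar\ell\,(S+\iota)\beta^{-3}.
\]
Then $\log B\le\iota=O(\log(S\Lambda/(\beta\delta)))$. Each state has a \emph{level} $\ell_s$, initially $0$. It determines a tolerance, a weight, a temperature and a step size:
\[
\beta_s=2^{-\ell_s},\qquad w_s=(\beta/\beta_s)^3,\qquad\tau_s=\beta_s/\iota,\qquad\eta_s=\beta_s^2/(S+\iota).
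\]

\paragraph{Stored quantities.}
The algorithm stores a team policy $x$, a vector $v\in[0,1]^S$, and estimates $\hM_{s,b}$ and $\hM_{s,i,a,b}$ of the local models
\[
M_{s,b}=M_s(x(s),b),\qquad M_{s,i,a,b}=M_s(a,x_{-i}(s),b).
\]
The following are always computed from the current stored values. Let $c_s(b)=\hM_{s,b}[v]$. Let $\Psi_s$ and $y(s)$ be the soft maximum of $c_s$ and the associated distribution at temperature $\tau_s$, as in Fact~\ref{fact:soft}. Put
\[
\hM_{s,i,a}=(\hat r_{s,i,a},\hat p_{s,i,a})=\sum_by(b\mid s)\hM_{s,i,a,b}.
\]
For exploration we use a truncated error recursion like that of \citet{KMDJLV21}:
\[
(\calT_if)(s)=\min\Big\{1,\ 9\beta_s+\gamma\max_a\hat p_{s,i,a}\cdot f\Big\},\qquad f\in[0,1]^S.
\]

\paragraph{Sampling.}
Each state of positive level has a stored profile $\pi^s$ that has been seen to visit it. In $\probe(s,\xi)$, the agents play the product distribution $\xi$ at $s$ and follow $\pi^s$ elsewhere. They repeat episodes until one visits $s$. The call returns $(r,e_{s'})$, where $r$ is the reward at the first visit and $s'$ is the next state. By the Markov property, its conditional expectation given everything before the call is $M_s(\xi)$.

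\begin{algorithm}[t]
\caption{\alg\ (all ties are broken lexicographically)}\label{alg:main}
\begin{algorithmic}[1]
\State Set $v\equiv1$, let $x$ be uniform, and set all estimates to one fixed local model.
\Loop
\If{$v(s)>\Psi_s+6\beta_s$ for some $s$}\Comment{\emph{Lower}}
  \State $v(s)\gets\Psi_s+5\beta_s$
\ElsIf{$\hM_{s,j,a^*}[v]<y(s)\cdot c_s-\beta_s$ for some $(s,j,a^*)$}\Comment{\emph{Step}}
  \State $x_j(s)\gets(1-\eta_s)x_j(s)+\eta_se_{a^*}$
  \State $\hM_{s,b}\gets(1-\eta_s)\hM_{s,b}+\eta_s\hM_{s,j,a^*,b}$ for all $b$\label{line:base}
  \For{all $i\ne j$ and all $a,b$}
    \State $\xi\gets$ the profile in which $i$ plays $a$, $j$ plays $a^*$, the adversary plays $b$, and the rest follow $x(s)$
    \State $\hM_{s,i,a,b}\gets(1-\eta_s)\hM_{s,i,a,b}+\eta_s\probe(s,\xi)$\label{line:track}
  \EndFor
\Else\Comment{\emph{Scout}}
  \For{$i\in[n]$}
    \State $f_i\gets$ the result of applying $\calT_i$ to the all-ones vector $T$ times
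    \State $\tilde x_i(s)\gets$ an action maximizing $\hat p_{s,i,a}\cdot f_i$, for every $s$
    \State Play $\tilde\pi^i=(\tilde x_i,x_{-i},y)$ for $3\iota\beta^{-3}$ episodes; let $\hat h_i(s)$ be the fraction that visit $s$.
  \EndFor
  \If{$\hat h_i(s)\ge16w_s$ for some $(i,s)$}\Comment{\emph{Promote} this $s$}
    \State $\pi^s\gets\tilde\pi^i$ and $\ell_s\gets\ell_s+1$
    \State Reset every $\hM_{s,j,a,b}$ to the average of $1/\eta_s$ calls to $\probe(s,(a,x_{-j}(s),b))$.
    \State $\hM_{s,b}\gets\sum_ax_1(a\mid s)\hM_{s,1,a,b}$ for all $b$
  \Else
    \State \Return $(x,y)$
  \EndIf
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{remark}[Decentralization]\label{rem:independent}
Algorithm~\ref{alg:main} is a deterministic function of the observed states and rewards, which are the same for all agents. Each agent therefore runs its own copy and plays its own component of each prescribed profile, using private randomness. This respects the interaction protocol. It is an instance of the common-information approach to decentralized control \citep{NMT13}. In contrast to the gradient method of \citet{KYP24}, each agent can compute the policies of the others, although it never sees their actions.
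\end{remark}

\subsection{Analyzing Monotone Tracking}\label{sec:analysis}

The analysis has three parts. The soft value $\Psi_s$ decreases at every Step, which bounds the work (Lemma~\ref{lem:progress}). The estimates remain accurate (Lemma~\ref{lem:good}). On termination, $v$ certifies the equilibrium (Lemma~\ref{lem:certificate}). Together these give our main theorem, proved in Appendix~\ref{app:upper}.

\begin{theorem}[Main result]\label{thm:upper}
Consider any ATMG, with any initial distribution. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns an $\epsilon$-NE after at most
\[
2\iota N_*=\tilde O\Big(\frac{S^3\,B\sum_iA_i}{(1-\gamma)^6\,\epsilon^3}\Big)
\]
episodes, each of length $T=\tilde O(1/(1-\gamma))$. On the same event, it performs $\mathrm{poly}(S,\Lambda,H,1/\epsilon,\log(1/\delta))$ arithmetic operations, counting $\exp$ and $\log$ as such.
\end{theorem}

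\citet{KYP24} bound the Nash gap in expectation. To recover that form, take $\delta=\epsilon/(2H)$ and stop after $2\iota N_*$ episodes. Every gap is at most $H$, so the expected gap is at most $2\epsilon$.

\section{A Matching Lower Bound}\label{sec:lower}

The lower bound allows a stronger learner. It is centralized and randomized, and it has a \emph{simulator}: it may adaptively query any state and joint action, and it receives the reward and a sample of the next state. Such a learner can reproduce the protocol above at one query per transition, as $\rho$ is known in our instances.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $A\ge2$ be an integer and let $\epsilon\in(0,\frac12]$ satisfy $\epsilon\log^2(A/\epsilon)\le c$. There is a family of ATMGs with $S=3$, $\gamma=\frac12$, uniform $\rho$, $B=1$ and $n=O(\log^2(A/\epsilon))$, in which two team members have $A$ actions and the others have two, such that the following holds. If a learner makes at most $N$ simulator queries and outputs an $\epsilon$-NE with probability at least $\frac14$ in every game of the family, then
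\[
N\ge\frac{c\,A}{\epsilon^3\log^6(A/\epsilon)}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For $A=2$, all parameters of these games are polylogarithmic in $1/\epsilon$, and the mismatch coefficient is at most $6$. This yields the following consequence.

\begin{corollary}\label{cor:exponent}
For no constant $\nu>0$ can an algorithm learn an $\epsilon$-NE of every ATMG, with probability $\frac14$, from
\[
\mathrm{poly}\Big(n,S,\textstyle\sum_iA_i+B,H,D_{\mathrm m},1/\min_s\rho(s)\Big)\cdot\epsilon^{-3+\nu}
\]
samples. The same holds for common-payoff Markov games, and hence for Markov potential games.
\end{corollary}

The restriction to polynomial dependence is needed. Estimating the model at all $\prod_iA_i$ joint actions with a simulator gives the rate $\epsilon^{-2}$, at a cost exponential in $n$.

\section{Conclusion and Future Work}

\paragraph{Conclusions.}
With polynomial dependence on the parameters of the game, the optimal rate for learning equilibria in ATMGs is $\epsilon^{-3}$, up to logarithms. It can be attained without communication and without assumptions on the initial distribution. The adversary does not change the exponent, since cooperation alone already forces it.

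\paragraph{Future Work.}
Three questions remain open. (i) Can the product $B\sum_iA_i$ be replaced by a sum while keeping the rate? (ii) What is the optimal dependence on $S$ and $H$? (iii) Can the rate be attained by gradient dynamics in which no agent reconstructs the policies of the others?

\appendix

\section{Further Related Work}\label{app:related}

\subsection{Team Games}
Adversarial team games go back to \citet{VSK97}. \citet{AKP23} showed that approximate equilibria of the normal-form game can be computed in polynomial time, and that the high-precision problem is $\mathsf{CLS}$-complete. With two players on each side, the problem is $\mathsf{PPAD}$-complete even at inverse-polynomial precision \citep{APSY26}.

\subsection{Reinforcement Learning}
The closest result for a subclass is the coordinate-ascent algorithm of \citet{SMB22}. It learns equilibria of episodic Markov potential games at rate $S\sum_iA_i/\epsilon^3$. Their accompanying lower bound scales as $\epsilon^{-2}$ and concerns pure equilibria. Theorem~\ref{thm:lower} shows that their exponent is optimal, even for mixed equilibria. Their algorithm relies on a potential function, which ATMGs lack in general.

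\citet{DWY24} apply stochastic Frank--Wolfe with a recursive estimator to potential games. Later work treats two-player zero-sum convex Markov games \citep{KVGP25}, potential games with general utilities \citep{BPV26}, and Markov $\alpha$-potential games \citep{Ete26}. These results concern other classes of games.

\subsection{Optimization}
\citet{ACD23} prove an $\epsilon^{-3}$ lower bound for stochastic nonconvex optimization under mean-squared smoothness. Their chain construction needs dimension polynomial in $1/\epsilon$, so it does not exclude a bound such as $\mathrm{poly}(n)/\epsilon^2$. Our proof also tracks progress along a chain, but in logarithmic dimension.

Hiding a path in a landscape with no other stationary points goes back to \citet{Vav93}; see also \citet{HY17}. \citet{BR20} use this idea to obtain a $2^{\Omega(\sqrt n)}$ bound for binary-action potential games at exponentially small $\epsilon$. They credit the replication of players to \citet{CCT17}.

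\section{Analysis of \alg: Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We first bound the work, then control the estimates, and finally verify the equilibrium conditions.

All estimates are convex combinations of local models, so they are local models. The vector $v$ only decreases and stays in $[0,1]^S$. At level $0$ we have $\beta_s=1$, so neither Lower nor Step can occur at such a state. A promotion requires $16w_s\le1$. Hence $\ell_s<\bar\ell$ and $\beta_s\ge\beta$ throughout. Since $\tau_s\log B\le\beta_s$, Fact~\ref{fact:soft} gives
\begin{equation}\label{eq:sandwich}
\Psi_s\le y(s)\cdot c_s\le\max_bc_s(b)\le\Psi_s+\beta_s .
\end{equation}

\subsection{Progress}

\begin{lemma}\label{lem:progress}
While $\ell_s$ is unchanged, $\Psi_s$ never increases, and at most $2(S+\iota)\beta_s^{-3}$ Steps occur at $s$. Each pair of a state and a level accounts for at most $3\Lambda(S+\iota)\beta_s^{-3}$ probes. In total there are at most $N_*$ probes, $S/\beta$ Lower operations and $S\bar\ell$ Scout operations.
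\end{lemma}

\begin{proof}
Lowering $v$ cannot increase $c_s$, and so cannot increase $\Psi_s$. Steps and promotions at other states do not affect $\Psi_s$. A Step at $s$ replaces $c_s$ by $c_s+\eta_sg$, where $g(b)=\hM_{s,j,a^*,b}[v]-c_s(b)\in[-1,1]$. Its triggering condition says that $y(s)\cdot g<-\beta_s$. As $\eta_s\le\tau_s\beta_s$, Fact~\ref{fact:soft} shows that $\Psi_s$ falls by at least
\[
\eta_s\beta_s-\eta_s^2/(2\tau_s)\ge\eta_s\beta_s/2.
\]
Since $\Psi_s\in[0,1]$, the bound on Steps follows.

A Step uses at most $\Lambda$ probes and a promotion uses $\Lambda/\eta_s$, which gives the bounds on probes. A Lower operation decreases an entry of $v$ by more than $\beta$. Every Scout except the last causes a promotion, and there are at most $S(\bar\ell-1)$ promotions.
\end{proof}

\subsection{Regarding the Estimators}

\begin{lemma}\label{lem:good}
With probability at least $1-\delta$, the following hold throughout the run.
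\begin{enumerate}
\item[(i)] At the start of each iteration, $\|\hM_{s,i,a,b}-M_{s,i,a,b}\|\le\beta_s$ and $\|\hM_{s,b}-M_{s,b}\|\le\beta_s$ for all indices.
\item[(ii)] In each Scout, $\hat h_i(s)\ge16w_s$ implies $h^{\tilde\pi^i}(s)\ge8w_s$, and $\hat h_i(s)<16w_s$ implies $h^{\tilde\pi^i}(s)\le32w_s$.
\item[(iii)] Each probe at $s$ uses at most $\iota/w_s$ episodes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim is trivial at level $0$. Fix a state $s$, a positive level and a triple $(i,a,b)$, and write $\eta=\eta_s$. The target $M_{s,i,a,b}$ changes only during a Step at $s$ by some $j\ne i$. By linearity in $x_j(s)$, it then becomes
\[
(1-\eta)M_{s,i,a,b}+\eta M_s(\xi),
\]
where $\xi$ is the profile probed in line~\ref{line:track}. After the $k$th such update at this level, the error of the estimate is therefore
\[
(1-\eta)^k\,\eta\sum_{t=1}^{1/\eta}X'_t+\sum_{t=1}^k\eta(1-\eta)^{k-t}X_t.
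\]
Here $X'_t$ and $X_t$ are the centered outputs of the probes used at the promotion and in the updates, respectively. We set them to zero if these probes never occur. They form a martingale difference sequence. For fixed $k$ the weights are deterministic, and their squares sum to
\[
\eta(1-\eta)^{2k}+\eta\,\frac{1-(1-\eta)^{2k}}{2-\eta}\le\eta.
\]
Apply Fact~\ref{fact:conc} to the reward and to the probability of each subset of $\calS$. The norm of the error exceeds $\beta_s$ with probability at most
\[
2(2^S+1)e^{-2(S+\iota)}\le e^{-\iota}.
\]
By Lemma~\ref{lem:progress}, there are at most $N_*$ choices of the state, the level, the triple and $k$.

Suppose none of these failures occurs. At a promotion, $M_{s,b}=\sum_ax_1(a\mid s)M_{s,1,a,b}$. During a Step, $M_{s,b}$ becomes $(1-\eta)M_{s,b}+\eta M_{s,j,a^*,b}$. The estimate $\hM_{s,b}$ obeys the same two formulas (see line~\ref{line:base}). By induction, its error is a convex combination of errors of norm at most $\beta_s$.

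(ii) There are at most $S\bar\ell\cdot nS\le N_*$ comparisons. Each uses $3\iota\beta^{-3}\ge3\iota/w_s$ fresh episodes. By the Chernoff bounds, each violates (ii) with conditional probability at most $e^{-\iota}$.

(iii) If $h^{\pi^s}(s)\ge w_s$, a probe needs more than $\iota/w_s$ episodes with conditional probability at most $e^{-\iota}$; note that $\iota/w_s$ is an integer. A promotion multiplies $w_s$ by $8$, so under (ii) every stored profile satisfies this condition. There are at most $N_*$ probes.

The total failure probability is at most $3N_*e^{-\iota}\le\delta$.
\end{proof}

From now on we assume the event of Lemma~\ref{lem:good}.

\subsection{Learning an $\epsilon$-NE}

\begin{lemma}\label{lem:invariant}
At the start of each iteration, $v(s)\ge\min\{1,\Psi_s+5\beta_s\}$ for every $s$.
\end{lemma}

\begin{proof}
This holds initially. Lower and Step preserve it, because neither increases any $\Psi_s$. Consider a promotion of $s$, and let primes denote the new values. The policy $x(s)$ and the vector $v$ are unchanged, and $\beta'_s=\beta_s/2$. The old and new estimates have the same target, so $c'_s\le c_s+\frac32\beta_s$. By \eqref{eq:sandwich}, $\Psi'_s\le\Psi_s+\frac52\beta_s$. Hence $\Psi'_s+5\beta'_s\le\Psi_s+5\beta_s$.
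\end{proof}

\begin{lemma}\label{lem:certificate}
On termination, for all $i$, $x_i'$ and $y'$,
\[
V_\rho(x,y')\ \le\ H\rho\cdot v\ \le\ V_\rho(x_i',x_{-i},y)+\epsilon .
\]
\end{lemma}

\begin{proof}
\emph{The adversary.} For every $s$ and $b$, we have $M_{s,b}[v]\le1$ and
\[
M_{s,b}[v]\le c_s(b)+\beta_s\le\Psi_s+2\beta_s.
\]
So $M_{s,b}[v]\le v(s)$ by Lemma~\ref{lem:invariant}. For $\pi=(x,y')$, this gives $\bar V^\pi-v\le\gamma P^\pi(\bar V^\pi-v)$. The first inequality now follows from \eqref{eq:unroll} with $g=0$.

\emph{The team.} Neither Step nor Lower applies on termination. Thus, for all $s,i,a$,
\[
\hM_{s,i,a}[v]\ge y(s)\cdot c_s-\beta_s\ge\Psi_s-\beta_s\ge v(s)-7\beta_s.
\]
The estimate $\hM_{s,i,a}$ is within $\beta_s$ of $M_s(a,x_{-i}(s),y(s))$. For $\pi=(x_i',x_{-i},y)$, we obtain $M_s(\pi(s))[v]\ge v(s)-8\beta_s$. Let $\phi=\max\{v-\bar V^\pi,0\}\in[0,1]^S$. Then
\[
\phi(s)\le8\beta_s+\gamma(P^\pi\phi)(s)\le9\beta_s+\gamma\max_a\hat p_{s,i,a}\cdot\phi .
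\]
So $\phi\le\calT_i\phi$. Since $\calT_i$ is monotone and $\phi\le1$, iterating gives $\phi\le f_i$.

It remains to bound $\rho\cdot f_i$. The map $\calT_i$ is a $\gamma$-contraction in the maximum norm, so $f_i\le\calT_if_i+\gamma^T$. Using the definition of $\tilde x_i$, the accuracy of $\hat p$, and $\gamma^T\le\beta_s$, we get
\[
f_i(s)\le11\beta_s+\gamma(P^{\tilde\pi^i}f_i)(s).
\]
Write $d=d^{\tilde\pi^i}$. The last Scout promoted no state. By Lemma~\ref{lem:good}(ii), \eqref{eq:hit} and $\gamma^T\le\beta^3\le w_s$, we have $d(s)\le33w_s$. Now \eqref{eq:unroll}, Jensen's inequality and $w_s\beta_s^3=\beta^3$ give
\[
\rho\cdot f_i\le11H\sum_sd(s)\beta_s\le11H\Big(\sum_sd(s)\beta_s^3\Big)^{1/3}\le11H(33S)^{1/3}\beta\le\frac\epsilon H .
\]
Therefore $H\rho\cdot v-V_\rho(\pi)\le H\rho\cdot\phi\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Taking $x_i'=x_i$ in Lemma~\ref{lem:certificate} gives the adversary's equilibrium condition. Taking $y'=y$ gives the team's.

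By Lemmas~\ref{lem:progress} and~\ref{lem:good}(iii), each pair of a state and a level accounts for at most
\[
3\Lambda(S+\iota)\beta_s^{-3}\cdot\iota/w_s=3\Lambda(S+\iota)\iota\beta^{-3}
\]
probing episodes. These total at most $\iota N_*$. Scouting uses at most $S\bar\ell\cdot n\cdot3\iota\beta^{-3}\le\iota N_*$ episodes. Substituting $\beta^{-3}\le72^3H^6S/\epsilon^3$ gives the stated bound. The number of iterations is polynomial by Lemma~\ref{lem:progress}, and so is the cost of each.
\end{proof}

\section{The Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We construct a function $F$ with no spurious stationary regions (Appendices~\ref{app:landscape} and~\ref{app:direction}). We then turn it into a game (Appendix~\ref{app:game}) and bound the learner's progress (Appendix~\ref{app:info}). The notation of this appendix is independent of that of Appendix~\ref{app:upper}.

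\subsection{The Landscape}\label{app:landscape}

Fix integers $d\ge m\ge2$, and put $L=2^{m-1}-1$ and $Y=8d\,2^m$. The function $F$ depends on a \emph{clock} $z\in[0,1]^m$, two \emph{registers} $u^0,u^1\in[0,1]^d$, and two \emph{keys} $\kappa^0,\kappa^1\in[A]$. We write $u^{[l]}=u^{l\bmod2}$ and $\kappa^{[l]}=\kappa^{l\bmod2}$. The hidden data are \emph{passwords} $\theta_l\in\{0,1\}^d$ and key values $\alpha_l\in[A]$, for $1\le l\le L+1$.

\paragraph{The passwords.}
For $l\ge1$, define
\[
R_l=\{u:\|u^{[l]}-\theta_l\|_\infty\le\tfrac14\},\qquad I_l=\ind\{\|u^{[l]}-\theta_l\|_\infty<\tfrac12\},\qquad\lambda_l=d-\|u^{[l]}-\theta_l\|_1 .
\]
Let $R_0$ contain every $u$, and set $I_0=1$, $\lambda_0=0$ and $G_0=0$. For $l\ge1$, the \emph{guide} is
\begin{equation}\label{eq:guide}
G_l=(I_{l-1}+I_l)\lambda_{l-1}+\big(I_l+I_{l-1}\ind\{\kappa^{[l]}=\alpha_l\}\big)(1+\lambda_l)\ \in[0,4d+2].
\end{equation}
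For each time $k\in\{0,\dots,2L+1\}$, let $\sigma_k(u)=+1$ if $u\in R_{\lfloor k/2\rfloor}$, and $\sigma_k(u)=-1$ otherwise. Put
\[
h_k(u,\kappa)=G_{\lceil k/2\rceil}+8d\,k\,\sigma_k(u).
\]
Thus later times are preferred when the appropriate password is displayed, and earlier times otherwise.

\paragraph{The clock.}
The reflected Gray code $g_0,\dots,g_{2L+1}$ is a Hamiltonian path in $\{0,1\}^m$. It lists the code for $m-1$ digits with prefix $0$, and then the reversed code with prefix $1$. By induction, the edge that flips digit $j$ at a vertex is on the path exactly when the later digits equal the pattern
\[
(p^j_{j+1},\dots,p^j_m)=(1,0,\dots,0).
\]
For $j=m$ there is no condition.

Let $k(z)$ be the index of the vertex obtained by rounding $z$, with $\frac12$ rounded down. Put
\[
\delta_i(z)=\min\{z_i,1-z_i\},\qquad E_j(z)=\max_{i>j}|z_i-p^j_i|,\qquad E_m=0.
\]
Note that $E_j\ge\delta_i$ for $i>j$. Call digit $i$ \emph{loose} if $\delta_i>\frac14$. A point $z$ lies on \emph{wall $j$} if $j$ is its first loose digit and $E_j>\frac14$. All other points form the \emph{tube}. A point of the tube has at most one loose digit. If it has one, flipping that digit of $g_{k(z)}$ gives a neighbor on the path.

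\paragraph{The function.}
For $z$ in the tube, let $k=k(z)$. The \emph{active digit} $e$ is the digit in which $g_k$ and $g_{k+\sigma_k(u)}$ differ. Define
\begin{equation}\label{eq:tube}
F=h_k(u,\kappa)-\sum_i\delta_i+2\delta_e\,\ind\Big\{\max_{i\ne e}\delta_i\le\tfrac18\Big\}.
\end{equation}
We call the last term the \emph{bonus}; it lies in $[0,1]$. It is omitted when $k=2L+1$ and $\sigma_k(u)=+1$. In all other cases $e$ exists, since $\sigma_0\equiv+1$. For $z$ on wall $j$, define
\begin{equation}\label{eq:wall}
F=-Y-(m+1)(m-j)-\sum_{i\le j}\delta_i-\sum_{i>j}|z_i-p^j_i| .
\end{equation}

On the tube, $|F|\le Y$. In \eqref{eq:wall} we have $j<m$, and the two sums total at most $m$. Hence $F\in[-2Y,Y]$ everywhere, and
\begin{equation}\label{eq:jump}
\text{each value of $F$ on wall $j$ is at least $1$ below each value on a later wall or on the tube.}
\end{equation}

\subsection{Improving Directions}\label{app:direction}

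Let $\mu=\frac1{20}$ and $D=m+2d$. For $q=(z,u)\in[0,1]^D$, let $Q=Q_z\times Q_u$ be the set of points of the cube within $\ell_\infty$ distance $\mu$ of $q$. A \emph{direction} at $q$ consists of a coordinate and an endpoint in $\{0,1\}$ at distance at least $\mu$ from that coordinate of $q$. A \emph{move} along it takes one point of $Q$ to another by shifting this coordinate a distance $t>0$ toward the endpoint. Necessarily $t<1$. The move \emph{pays} if it increases $F$ by at least $t$.

\begin{lemma}\label{lem:direction}
If $\|u^{[L]}-\theta_L\|_\infty\ge\frac12$, then there is a direction at $q$ for which one of the following holds.
\begin{enumerate}
\item[(a)] Every move pays, for every $\kappa$.
\item[(b)] No move decreases $F$, and for some $l$ every move pays when $\kappa^{[l]}=\alpha_l$. Moreover, at every point of $Q$, changing $\kappa^{[l]}$ from any other value to $\alpha_l$ increases $F$ by at least $1$.
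\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{settle} a digit is to move it toward its rounded value. This preserves $k(z)$, $h_k$ and the active digit. It cannot decrease the bonus unless the digit is active and the indicator in \eqref{eq:tube} equals $1$. We therefore have the following rule.
\begin{quote}
(S) Settling digit $i$ between two points of the tube pays, unless $i$ is active and $\delta_{i'}\le\frac18$ for all $i'\ne i$. In that exceptional case $E_i\le\frac18$, because the active digit gives an edge of the path.
\end{quote}

\medskip\noindent\textbf{Case 1: $Q_z$ contains a point $z^\circ$ of a wall.}
Let $j$ be the first digit with $\delta_j(z)>\frac14-\mu$. No earlier digit is loose anywhere in $Q_z$. Either $z^\circ$ lies on wall $j$, or a later digit is loose at $z^\circ$. In both cases $E_j(z^\circ)>\frac14$. Hence $E_j(z)>\frac14-\mu$, and $E_j>\frac14-2\mu>\frac18$ throughout $Q_z$.

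\emph{Case 1a: $\delta_j(z)\le\frac14+\mu$.} We settle digit $j$, whose rounded value is constant on $Q_z$.
\begin{itemize}
\item If $j$ is loose at both ends of the move, or at neither, then both ends lie in the tube or both lie on the same wall $j'\ge j$. The move pays, by (S) or by the term $-\delta_j$ in \eqref{eq:wall}.
\item If $j$ is loose only at the start, and the start is on wall $j$, then the move ends on a later wall or in the tube. It pays by \eqref{eq:jump}.
\item If $j$ is loose only at the start, and the start is in the tube, then no digit is loose at the end. The move pays by (S).
\end{itemize}

\emph{Case 1b: $\delta_j(z)>\frac14+\mu$.} Now $j$ is the first loose digit throughout $Q_z$. Choose $i>j$ attaining $E_j(z)$, and move $z_i$ toward $p^j_i$. This does not increase $E_j$. A move within wall $j$ pays by \eqref{eq:wall}, and a move from wall $j$ to the tube pays by \eqref{eq:jump}. A move that starts in the tube stays there and settles digit $i$. It pays by (S), because $\delta_j>\frac14$.

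\medskip\noindent\textbf{Case 2: $Q_z$ lies in the tube.}
Let $\calK=\{k(z'):z'\in Q_z\}$. A digit whose rounded value varies over $Q_z$ is loose throughout $Q_z$. So there is at most one such digit, and $\calK$ consists of one time or of two consecutive times.

\emph{Case 2a: $\sigma_k(u')$ has the same value $\sigma$ for all $k\in\calK$ and $u'\in Q_u$.}
If $\sigma=+1$, then $2L+1\notin\calK$, because $u\notin R_L$. If $\sigma=-1$, then $0\notin\calK$. Choose $k\in\calK$ with $\calK\subseteq\{k,k+\sigma\}$, and let $e$ be the digit in which $g_k$ and $g_{k+\sigma}$ differ. Only digit $e$ can change its rounded value on $Q_z$.

Suppose some $i\ne e$ has $\delta_i(z)>\frac18-\mu$; note that $\frac18-\mu>\mu$. We settle digit $i$. At time $k$ it is not active. At time $k+\sigma$, if this time occurs, digit $e$ is loose. So every move pays by (S).

Otherwise, $\delta_i\le\frac18$ throughout $Q_z$ for all $i\ne e$. We move digit $e$ toward its value in $g_{k+\sigma}$, which is at distance at least $\frac12-\mu$ from $z_e$.
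\begin{itemize}
\item At time $k$, we have $F=h_k-\sum_{i\ne e}\delta_i+\delta_e$, so a move within time $k$ pays.
\item A move within time $k+\sigma$ settles $e$. The active digit there belongs to the next edge of the path, so it is not $e$. The move pays by (S).
\item A move from time $k$ to time $k+\sigma$ increases the term $h$ by at least $8d-(4d+2)\ge2$. The other terms of \eqref{eq:tube} lose at most $1$ in total, so the move pays.
\end{itemize}

\emph{Case 2b: $\sigma_k(u')$ takes both values on $\calK\times Q_u$.}
We will move a coordinate of some $u^{[l']}$ toward $\theta_{l'}$. Such a move increases $\lambda_{l'}$ by $t$. It does not decrease $I_{l'}$ or leave $R_{l'}$, and it does not affect the quantities with indices $l'\pm1$. No other indices will be involved. If $\sigma_k$ changes, it changes from $-1$ to $+1$ and $k\ge2$. The resulting gain of $16dk$ exceeds any loss of bonus. Thus $F$ increases by at least as much as the guide. Also, if $Q_u$ meets $R_l$, then $I_l=1$ throughout $Q_u$, since $\frac14+2\mu<\frac12$.

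Suppose first that $\calK\subseteq\{2l,2l+1\}$. Then $Q_u$ meets both $R_l$ and its complement. So $l\ge1$, $I_l=1$ on $Q_u$, and some coordinate of $u^{[l]}$ is more than $\frac14-\mu$ from $\theta_l$. We move this coordinate. The guide is $G_l$ or $G_{l+1}$. Both contain the term $I_l\lambda_l$, and their other terms do not decrease. So (a) holds.

The remaining possibility is $\calK=\{2l-1,2l\}$, where the guide is $G_l$ at both times. Here $Q_u$ meets $R_{l-1}\cup R_l$, so $I_{l-1}\equiv1$ or $I_l\equiv1$ on $Q_u$. Also, $Q_u$ is not contained in $R_{l-1}\cap R_l$. So for some $l'\in\{l-1,l\}$ with $l'\ge1$, a coordinate of $u^{[l']}$ is more than $\frac14-\mu$ from $\theta_{l'}$. We move this coordinate. If $l'=l-1$ or $I_l\equiv1$, then \eqref{eq:guide} gives (a). Otherwise $l'=l$ and $I_{l-1}\equiv1$, and \eqref{eq:guide} gives (b).
\end{proof}

\subsection{From the Landscape to a Game}\label{app:game}

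Given $A$ and $\epsilon$, set
\[
d=\lceil4\log_2(A/\epsilon)\rceil+8,\qquad K=10^4d.
\]
Let $m$ be the largest integer for which $1920KY\epsilon<1$. If the constant $c$ is small enough, then $m\ge2$. Moreover, $2^m\le1/\epsilon$, $m\le d$, and $2^m=\Theta(1/(\epsilon d^2))$.

Assign $K$ players with actions $\{0,1\}$ to each of the $D$ coordinates. Two further players choose the keys. Thus $n=KD+2=O(d^2)$. For a joint action $\mathbf a$, let $q(\mathbf a)\in[0,1]^D$ list the average action of each group, and put
\[
U(\mathbf a)=\frac12+\frac{F(q(\mathbf a),\kappa)}{8Y}\in\Big[\frac14,\frac58\Big].
\]
The states are $s_0$, $s_+$ and $s_-$, and the last two are absorbing. From $s_0$, the game moves to $s_+$ with probability $U(\mathbf a)$ and to $s_-$ otherwise. The adversary has one action. Its reward is $1$ at $s_-$ and $0$ elsewhere. With $\gamma=\frac12$ and uniform $\rho$,
\[
V_\rho(x)=1-\tfrac13\,\E_{\mathbf a\sim x(s_0)}U(\mathbf a).
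\]

\begin{lemma}\label{lem:reveal}
Let $x$ be an $\epsilon$-NE, and let $\bar q=(\bar z,\bar u)=\E_{\mathbf a\sim x(s_0)}q(\mathbf a)$. Then $\|\bar u^{[L]}-\theta_L\|_\infty<\frac12$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:direction} at $\bar q$. Let $\mathcal E$ be the event $\|q(\mathbf a)-\bar q\|_\infty\le\mu/2$. By Hoeffding's inequality,
\[
\Pr(\mathcal E^c)\le\zeta:=2De^{-K/800}\le\frac{\mu}{16KY}.
\]
The last step uses $K=10^4d$, $D\le3d$, $Y\le8d2^d$ and $d\ge8$. On $\mathcal E$, the point $q(\mathbf a)$ lies in $Q$, and it stays in $Q$ if one player changes action, since $1/K\le\mu/2$. Off $\mathcal E$, a deviation changes $F$ by at most $3Y$.

Suppose first that (b) holds and $\Pr(\kappa^{[l]}=\alpha_l)<\frac12$. By always playing $\alpha_l$, the corresponding key player increases $\E F$ by at least $\frac12-\zeta-3Y\zeta\ge\mu/(4K)$.

In all other cases, no move decreases $F$, and with probability at least $\frac12$ the keys are such that every move pays. Let $\omega$ be the endpoint of the direction. Some player in the group of its coordinate plays $1-\omega$ with probability at least $\mu$, independently of the keys. By always playing $\omega$, this player increases $\E F$ by at least
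\[
\frac1K\Big(\frac\mu2-\zeta\Big)-3Y\zeta\ge\frac\mu{4K}.
\]
In either case, one team member can decrease $V_\rho$ by at least $\frac{\mu}{4K}\cdot\frac1{24Y}=\frac1{1920KY}>\epsilon$. This is a contradiction.
\end{proof}

\subsection{The Cost of Following the Chain}\label{app:info}

Draw all $\theta_l$ and $\alpha_l$ independently and uniformly. Queries at the absorbing states reveal nothing. We may therefore regard a query as a joint action $\mathbf a$, answered by a Bernoulli variable with mean $U(\mathbf a)$. By averaging, we may also fix the learner's random seed. Put $n_0=A4^m$, and suppose that
\begin{equation}\label{eq:budget}
N+1\le n_0L/2.
\end{equation}
We show that the learner succeeds with probability less than $\frac14$.

A query \emph{matches} $\theta_l$ if $I_l=1$ at that query. A fixed query matches a uniform password with probability at most $2^{-d}$. After the learner produces its output, append one query whose registers are the rounding of $\bar u$, followed by arbitrary dummy queries. By Lemma~\ref{lem:reveal}, success implies that one of the first $N+1$ queries matches $\theta_L$.

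\paragraph{Truncated games.}
For $0\le p\le L$, define $U^{(p)}$ like $U$, but replace $I_l$ by $0$ and $R_l$ by the empty set for all $l>p$. It agrees with $U$ at every query that matches no $\theta_l$ with $l>p$. By \eqref{eq:guide}, the only term of $U^{(p)}$ that involves hidden data of index greater than $p$ comes from
\[
I_p\,\ind\{\kappa^{[p+1]}=\alpha_{p+1}\}(1+\lambda_{p+1}).
\]
Let $U_0^{(p)}$ be obtained by deleting this term. It depends only on the hidden data of index at most $p$. Both functions take values in $[\frac14,\frac58]$, and
\begin{equation}\label{eq:hint}
|U^{(p)}-U_0^{(p)}|\le\chi\,\ind\{\kappa^{[p+1]}=\alpha_{p+1}\},\qquad\chi=\frac{2d}{8Y}=\frac{2^{-m}}{32}.
\end{equation}

\paragraph{An auxiliary experiment.}
Keep a counter $p$, initially $0$. When a query arrives, increase $p$ by one if the query matches $\theta_{p+1}$. Then answer it using $U^{(p)}$. Stop when $p=L$.

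Call a query a \emph{skip} if it matches some $\theta_l$ with $l\ge p+2$, where $p$ is the counter on its arrival. These passwords have not been used by the experiment, so they are conditionally uniform. By \eqref{eq:budget} and the choice of $d$, a skip occurs among the first $N+1$ queries with probability at most
\[
(N+1)(L+1)2^{-d}\le A\,16^m2^{-d}\le2^{-8}.
\]
Until the first skip, the experiment can be coupled with the real interaction so that all answers agree. Without a skip, a query that matches $\theta_L$ brings the counter to $L$. Hence
\begin{equation}\label{eq:success}
\Pr(\text{success})\le2^{-8}+\Pr(\text{the counter reaches $L$ within $N+1$ queries}).
\end{equation}

\emph{Phase $p$} consists of the answers given while the counter equals $p$. Call it \emph{short} if it is reached and ends after at most $n_0$ answers.

\begin{lemma}\label{lem:short}
Each phase $p<L$ is short with probability at most $\frac1{10}$.
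\end{lemma}

\begin{proof}
Condition on the hidden data of index at most $p$ and on the history up to the start of the phase, including the pending query if $p\ge1$. The pair $(\theta,\alpha)=(\theta_{p+1},\alpha_{p+1})$ is still uniform. Let $\mathbb P_{\theta,\alpha}$ be the law of the next $n_0$ answers if all are drawn using $U^{(p)}$. Let $\mathbb P_0$ be their law under $U_0^{(p)}$, which does not depend on $(\theta,\alpha)$.

These answers determine $n_0+1$ queries. Let $\mathcal M_\theta$ be the event that one of them matches $\theta$. The phase is short with probability at most $\E_{\theta,\alpha}\mathbb P_{\theta,\alpha}(\mathcal M_\theta)$. On the other hand,
\[
\E_\theta\,\mathbb P_0(\mathcal M_\theta)\le(n_0+1)2^{-d}\le2^{-7}.
\]

Two Bernoulli laws with means in $[\frac14,\frac34]$ that differ by at most $\chi$ have relative entropy at most $6\chi^2$. Let $N_\alpha$ count the answered queries with $\kappa^{[p+1]}=\alpha$. By \eqref{eq:hint} and the chain rule,
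\[
\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_{\theta,\alpha})\le6\chi^2\,\E_0N_\alpha .
\]
Since $\sum_\alpha N_\alpha=n_0$, the inequalities of Pinsker and Jensen give
\[
\E_{\theta,\alpha}\mathrm{TV}(\mathbb P_0,\mathbb P_{\theta,\alpha})\le\sqrt{3\chi^2n_0/A}=\sqrt{3/1024}<0.06 .
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the counter reaches $L$ within $N+1\le n_0L/2$ queries, then at least $L/2$ of the $L$ phases are short. By Lemma~\ref{lem:short} and Markov's inequality, this has probability at most $\frac15$. By \eqref{eq:success}, the learner succeeds with probability at most $\frac15+2^{-8}<\frac14$ over the random game.

A learner that succeeds with probability $\frac14$ in every game must therefore violate \eqref{eq:budget}. Since $L\ge2^{m-2}$, it has $N+1>A8^m/8$. Substituting $2^m=\Theta\big(1/(\epsilon\log^2(A/\epsilon))\big)$ completes the proof.
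\end{proof}

\end{document}
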